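\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\bd}{\mathbf d}
\newcommand{\br}{\mathbf r}
\newcommand{\bC}{\mathbf C}
\newcommand{\bS}{\mathbf S}
\newcommand{\bP}{\mathbf P}
\newcommand{\FC}{\mathbf{FC}}
\newcommand{\MC}{\mathbf{MC}}
\newcommand{\leql}{\leq_\ell}
\newcommand{\leqr}{\leq_r}
\newcommand{\gL}{\mathrel{\mathscr L}}
\newcommand{\gR}{\mathrel{\mathscr R}}
\newcommand{\tL}{\mathrel{\widetilde{\mathscr L}}}
\newcommand{\tR}{\mathrel{\widetilde{\mathscr R}}}
\newcommand{\F}{\mathrel{\mathscr F}}
\newcommand{\pr}{\bullet}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\da}{\downarrow}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\corest}{{\downharpoonleft}}
\newcommand{\brk}[3]{[\,#1\mid#2\mid#3\,]}

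\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=12mm}

\begin{document}

\title{Categorical representation of semiabundant and $*$-regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
East, Fresacher, Muhammed and Stokes represented DRC-semigroups by biordered categories. These semigroups are the reduced $U$-semiabundant semigroups that satisfy the congruence conditions. We remove the hypothesis of being reduced, and represent all $U$-semiabundant semigroups satisfying the congruence conditions by categories with two preorders and a mediator. The result applies in particular to every abundant semigroup, and in the reduced case it yields the DRC theorem from a weaker coherence axiom. We show that the congruence conditions cannot be removed as well. We also solve both problems posed by these authors, by giving an Ehresmann--Schein--Nambooripad theorem for $*$-regular semigroups and an axiomatisation of their projection algebras.
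\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

Let $U$ be a set of idempotents of a semigroup $S$. Write $a\tR b$ if $a$ and $b$ have the same left identities in $U$, and $a\tL b$ if they have the same right identities in $U$. Lawson \cite{Lawson1991} considered three conditions on the pair $(S,U)$.
\begin{itemize}
\item It is \emph{semiabundant} if every $\tR$-class and every $\tL$-class meets $U$.
\item It satisfies the \emph{congruence conditions} if $\tR$ is a left congruence and $\tL$ a right congruence.
\item It is \emph{reduced} if $ef=e\Leftrightarrow fe=e$ for all $e,f\in U$.
\end{itemize}
The pairs with all three properties are the \emph{DRC-semigroups} \cite{Stokes2015,Jones2021}, among which are the inverse, Ehresmann and $*$-regular semigroups. We call a pair with the first two properties an \emph{FC-semigroup} (for `Fountain' and `congruence'). Every regular semigroup, and more generally every abundant semigroup \cite{Fountain1982}, is an FC-semigroup with respect to the set of all its idempotents.

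The Ehresmann--Schein--Nambooripad (ESN) Theorem rebuilds an inverse semigroup from an ordered groupoid that retains only some of its products \cite{Lawson1998}. It has been extended to two families of FC-semigroups. In the first, $U$ is reduced. This family includes Ehresmann semigroups~\cite{Lawson1991}, regular $*$-semigroups \cite{EM} and DRC-restriction semigroups \cite{DW}. The whole family was treated by S.~Wang \cite{SWang}, using generalised categories, and by East, Fresacher, Muhammed and Stokes, who proved that the category of DRC-semigroups is isomorphic to that of \emph{chained projection categories} \cite[Theorem 7.1]{EFMS}. In the second family, $U$ need not be reduced, but it generates a regular subsemigroup. Here we have the theorems of Nambooripad on regular semigroups \cite{Nambooripad}, of Armstrong on concordant semigroups \cite{Armstrong}, of Gould and Y.~Wang \cite{GW}, and of Y.~Wang~\cite{YWang}. In other directions, Stokes has represented certain biunary semigroups by categories with a two-sided action of their identities \cite{Stokes2023}, and has treated reduced semiabundant semigroups in which the ample conditions replace the congruence conditions \cite{Stokes2025}.

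Our main result, Theorem \ref{thm:main}, covers all FC-semigroups, with no further assumption on $U$. It states that their category is equivalent to the category of what we call \emph{mediated categories}. On reduced objects the equivalence is an isomorphism. This recovers \cite[Theorem 7.1]{EFMS}, and shows that the hexagonal coherence axiom used there follows from some of its degenerate cases. The remaining hypothesis is needed: the congruence conditions hold precisely when the construction produces a category with restrictions (Proposition \ref{prop:sharp}), and without them the retained products need not determine the semigroup (Theorem \ref{thm:counter}).

Two problems are posed in \cite{EFMS}. Problem 9.8 there asks for an ESN-type theorem for $*$-regular semigroups, and Problem 9.14 asks for an axiomatisation of their projection algebras. We solve these in Theorems \ref{thm:star} and \ref{thm:PA}. The second solution adds one first-order axiom to those of a symmetric projection algebra. No axiomatisation by identities exists (Proposition \ref{prop:notvariety}).

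Several of our tools come from earlier work. Categories whose morphisms are semigroup elements with a chosen domain and range go back to \cite{Nambooripad,Armstrong}, and preorders on such structures are used in \cite{GW,YWang}. The idea of replacing an algebra of objects by a single map recording the products $ef$, and the name \emph{mediator}, appear in work of Berger and Funk \cite{BF}. They consider ordered groupoids, and require two induced actions of the objects to commute everywhere. In their semigroups the left and right orders coincide, which already fails in the $*$-regular monoid $M_2(\mathbb R)$ \cite[Remark 9.17]{EFMS}. Our product formula extends those of \cite{EM,EFMS,BF}. For an approach to $*$-regular semigroups through all of their idempotents, see Nambooripad and Pastijn \cite{NP}.

We proceed as follows.
\begin{itemize}
\item Section \ref{sect:prelim} introduces bipreordered categories, and Section \ref{sect:FC} attaches one to each FC-semigroup.
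\item Section \ref{sect:MC} defines mediated categories, and a functor $\bC:\FC\to\MC$.
\item Section \ref{sect:S} constructs a functor $\bS:\MC\to\FC$.
\item Section \ref{sect:equiv} proves that these functors form an equivalence, specialises this to DRC-semigroups, and examines the role of the congruence conditions.
\item Section \ref{sect:star} solves the two problems on $*$-regular semigroups.
\end{itemize}

\section{Preliminaries on bipreordered categories}\label{sect:prelim}

We follow the notation of \cite{EFMS}. A small category $\C$ is regarded as a set of morphisms, and its objects as identity morphisms, which form the set $v\C$. The domain and range of $a$ are $\bd(a)$ and $\br(a)$, and $a\circ b$ exists when $\br(a)=\bd(b)$. Maps are composed from left to right.

\begin{defn}
Let $\leql$ be a preorder on $\C$, and for objects $e,f$ write $e\gL f$ if $e\leql f\leql e$. We call $\leql$ a \emph{left preorder} if the following hold.
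\begin{enumerate}[label=\textsf{(O\arabic*)}]
\item\label{O1} If $a\leql b$, then $\bd(a)\leql\bd(b)$ and $\br(a)\leql\br(b)$.
\item\label{O2} If $a\leql b$ and $a'\leql b'$, then $a\circ a'\leql b\circ b'$ whenever both composites exist.
\item\label{O3} For each morphism $b$ and object $e\leql\bd(b)$ there exists $a\leql b$ with $\bd(a)=e$. Any two such morphisms $a,a'$ satisfy $a\leql a'$.
\item\label{O4} For each morphism $a$ and object $f\gL\br(a)$ there is exactly one $a'\leql a$ with $\bd(a')=\bd(a)$ and $\br(a')=f$.
\end{enumerate}
A \emph{right preorder} $\leqr$ is a left preorder on the opposite category; the associated equivalence on objects is denoted $\gR$. A \emph{bipreordered category} is a small category with a left and a right preorder, in which no two distinct objects are both $\gL$- and $\gR$-related.
\end{defn}

Every statement about such categories has a dual, obtained by reversing composition and exchanging the preorders. We use dual statements freely. For the rest of this section, $\C$ is a bipreordered category.

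For objects $e\gL f$, axiom \ref{O4} gives a unique morphism $\la e,f\ra:e\to f$ that is $\leql$-below $e$, or equivalently below $f$. Dually, for $e\gR f$ there is a unique morphism $\la e,f\ra:e\to f$ that is $\leqr$-below $e$ and $f$. In both cases $\la e,e\ra=e$, so the notation is unambiguous. We call these morphisms \emph{$\gL$-links} and \emph{$\gR$-links}. By \ref{O2},
\begin{equation}\label{eq:absorb}
\text{composing $a$ with an $\gL$-link, on either side, gives a morphism $\leql a$,}
\end{equation}
and likewise for $\gR$-links and $\leqr$. Hence $\la e,f\ra\circ\la f,g\ra=\la e,g\ra$ for links of the same kind. It follows that the sets
\[
[a]=\big\{\la e,\bd(a)\ra\circ a\circ\la\br(a),f\ra : e\gR\bd(a),\ f\gL\br(a)\big\}\qquad(a\in\C)
\]
partition $\C$. We call them \emph{cells}. The cell $[a]$ consists of exactly one morphism $e\to f$ for each $e\gR\bd(a)$ and $f\gL\br(a)$. In particular, distinct objects lie in distinct cells.

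\begin{lemma}\label{lem:unique}
If $a,a'\leql b$ and $\bd(a)=\bd(a')$, then $\br(a)\gL\br(a')$ and $a'=a\circ\la\br(a),\br(a')\ra$.
\end{lemma}

\begin{proof}
By \ref{O3} we have $a\leql a'\leql a$, so $\br(a)\gL\br(a')$ by \ref{O1}. The two morphisms in the claimed equality are $\leql$-below $a$ and go from $\bd(a)$ to $\br(a')$, so \ref{O4} applies.
\end{proof}

We say a cell $Z$ \emph{fits} a pair $(a,b)$ of morphisms if $\bd(z)\leqr\br(a)$ and $\br(z)\leql\bd(b)$ for some, and hence every, $z\in Z$. In this case we put
\[
\brk aZb=\{a'\circ z\circ b' : a'\leqr a,\ z\in Z,\ b'\leql b,\text{ and the composite exists}\}.
\]
The next lemma lets us calculate without keeping track of the choices made in \ref{O3}.

\begin{lemma}\label{lem:brk}
Suppose the cell $Z$ fits $(a,b)$.
\begin{enumerate}
\item\label{b1} The set $\brk aZb$ is a cell.
\item\label{b2} If $a\leqr a_1$ and $b\leql b_1$, then $Z$ fits $(a_1,b_1)$, and $\brk{a_1}Z{b_1}=\brk aZb$.
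\item\label{b3} If $u\circ a$ and $b\circ v$ exist, then $Y=\brk aZb$ fits $(u,v)$, and $\brk uYv=\brk{u\circ a}Z{b\circ v}$.
\item\label{b4} If $a$ and $b$ are objects, then $\brk aZb=Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{b1}. Fix $z\in Z$. By \ref{O3} and its dual there is a composite $x=a'\circ z\circ b'$ with $a'\leqr a$ and $b'\leql b$. By \eqref{eq:absorb} we have $[x]\subseteq\brk aZb$. Conversely, any $y\in\brk aZb$ has the form
\[
y=\big(a''\circ\la e,\bd(z)\ra\big)\circ z\circ\big(\la\br(z),f\ra\circ b''\big),
\]
where $a''\leqr a$, $b''\leql b$, $e\gR\bd(z)$ and $f\gL\br(z)$. The last factor is $\leql$-below $b$ by \eqref{eq:absorb}, and has the same domain as $b'$. By Lemma \ref{lem:unique}, it equals $b'$ followed by an $\gL$-link. Dually, the first factor equals $a'$ preceded by an $\gR$-link. Thus $y\in[x]$.

In the other parts, the claims about fitting follow from \ref{O1}. By \ref{b1}, it then suffices to find a morphism lying in both sides of each equality. For \ref{b2} take $x$. For \ref{b3} take a composite $u'\circ x\circ v'$ with $u'\leqr u$ and $v'\leql v$, noting that $u'\circ a'\leqr u\circ a$ and $b'\circ v'\leql b\circ v$ by \ref{O2}. For \ref{b4} take $z=\bd(z)\circ z\circ\br(z)$.
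\end{proof}

\section{FC-semigroups}\label{sect:FC}

We record the basic facts on FC-semigroups in Section \ref{subsect:FC}, and build their categories in Section~\ref{subsect:CS}.

\subsection{Definitions and basic properties}\label{subsect:FC}

\begin{defn}
An \emph{FC-semigroup} is a semiabundant pair $S\equiv(S,U)$ satisfying the congruence conditions. An \emph{FC-morphism} $(S,U)\to(S',U')$ is a semigroup homomorphism that maps $U$ into~$U'$ and preserves the relations $\tR$ and $\tL$. The resulting category is denoted $\FC$.
\end{defn}

For any set $U$ of idempotents we have the two preorders
\[
e\leql f\ \Leftrightarrow\ ef=e\qquad\text{and}\qquad e\leqr f\ \Leftrightarrow\ fe=e.
\]
Their associated equivalences are Green's relations $\gL$ and $\gR$, which agree on $U$ with $\tL$ and $\tR$. By a \emph{triple} we mean an element $(e,a,f)$ of $U\times S\times U$ with $e\tR a\tL f$. For such a triple, and for $g\in U$, the definitions give
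\begin{equation}\label{eq:triple}
ga=a\ \Leftrightarrow\ e\leqr g\qquad\text{and}\qquad ag=a\ \Leftrightarrow\ f\leql g.
\end{equation}
In particular, $ea=a=af$.

The pair $(S,U)$ is reduced when the two preorders coincide. If it is also semiabundant, then each $a\in S$ lies in a unique triple $(D(a),a,R(a))$. In this case $S$ is called a \emph{DR-semigroup}, and the elements of $U$ are its \emph{projections}. The congruence conditions then become the identities
\begin{equation}\label{eq:cong}
D(ab)=D(aD(b))\qquad\text{and}\qquad R(ab)=R(R(a)b);
\end{equation}
see \cite{Lawson1991,Stokes2015}. The FC-morphisms between DRC-semigroups are the homomorphisms preserving $D$ and $R$. So the category $\mathbf{DRC}$ of \cite{EFMS} is a full subcategory of $\FC$.

\begin{rem}
If $S$ is abundant and $U$ is the set of all its idempotents, then $\tR$ and $\tL$ are the relations $\mathscr R^*$ and $\mathscr L^*$ of \cite{Fountain1982}, so the congruence conditions hold. For example, $M_2(\mathbb Z)$ is abundant, since the left and right kernels of an integer matrix are direct summands. Its set of idempotents is not reduced, and the product of idempotents
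$\left[\begin{smallmatrix}2&-1\\2&-1\end{smallmatrix}\right]\left[\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right]=\left[\begin{smallmatrix}2&0\\2&0\end{smallmatrix}\right]$
is not regular. This FC-semigroup therefore belongs to neither family described in Section \ref{sect:intro}.
\end{rem}

\subsection{From FC-semigroups to bipreordered categories}\label{subsect:CS}

\begin{defn}
For an FC-semigroup $S$, let $\C(S)$ be the set of all triples. We identify $e\in U$ with $(e,e,e)$, regard $(e,a,f)$ as a morphism $e\to f$, and set $(e,a,f)\circ(f,b,g)=(e,ab,g)$. We also define
\begin{align*}
(e,a,f)\leql(g,b,h)&\quad\Leftrightarrow\quad e\leql g\ \text{ and }\ a=eb,\\
(e,a,f)\leqr(g,b,h)&\quad\Leftrightarrow\quad f\leqr h\ \text{ and }\ a=bf.
\end{align*}
For $a\in S$, we write $\ol a$ for the set of triples with middle entry $a$.
\end{defn}

\begin{prop}\label{prop:CS}
If $S$ is an FC-semigroup, then $\C(S)$ is a bipreordered category, and its cells are the sets $\ol a$ for $a\in S$.
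\end{prop}

\begin{proof}
Given triples $(e,a,f)$ and $(f,b,g)$, we have $ab\tR af=a\tR e$, and dually $ab\tL g$. So $\C(S)$ is a category. The relation $\leql$ is clearly a preorder extending the one on $U$. We check its axioms; those for $\leqr$ are dual.

\ref{O1}. If $(e,a,f)\leql(g,b,h)$, then $ah=ebh=a$, so $f\leql h$ by \eqref{eq:triple}.

\ref{O2}. If also $(f,a',k)\leql(h,b',l)$, then $aa'=afb'=ab'=ebb'$.

\ref{O3}. If $(g,b,h)$ is a triple and $e\leql g$, then $eb\tR eg=e$. The morphisms with domain $e$ below $(g,b,h)$ are thus the triples $(e,eb,f)$, where $f\in U$ and $f\tL eb$. There is at least one, and each is below every other.

\ref{O4}. Given a triple $(e,a,h)$ and $f\gL h$, the required morphism is $(e,a,f)$.

Two idempotents that are both $\gL$- and $\gR$-related are equal. Finally, $\la e,f\ra$ is $(e,e,f)$ if $e\gL f$, and is $(e,f,f)$ if $e\gR f$. Hence the cell of $(g,a,h)$ consists of all $(e,a,f)$ with $e\gR g$ and $f\gL h$, and this set is $\ol a$.
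\end{proof}

\section{Mediated categories}\label{sect:MC}

To recover $S$ from $\C(S)$ we also need the products $ef$, for $e,f\in U$. In this section we axiomatise them.

\begin{defn}\label{defn:MC}
Let $\C$ be a bipreordered category. Suppose that $m$ assigns to each pair $(e,f)$ of objects a cell $m(e,f)$ that fits $(e,f)$. For $a,b\in\C$ define the cell
\begin{equation}\label{eq:pr}
a\pr b=\brk a{m(\br(a),\bd(b))}b.
\end{equation}
We call $m$ a \emph{mediator}, and $(\C,m)$ a \emph{mediated category}, if the following hold for all objects $e,f,g,h$ and all morphisms $a,b,c,x$.
\begin{enumerate}[label=\textsf{(M\arabic*)}]
\item\label{M1} If $e\leql f$, then $m(e,f)=[e]$. If $f\leqr e$, then $m(e,f)=[f]$.
\item\label{M2} Let $x\in m(e,f)$. If $g\leql e$, then $g\pr x=m(g,f)$. If $h\leqr f$, then $x\pr h=m(e,h)$.
\item\label{M3} If $a\leql b$ and $c\leqr b$, then $a\pr\br(c)=\bd(a)\pr c$.
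\end{enumerate}
A \emph{mediated functor} $(\C,m)\to(\C',m')$ is a functor $\phi$ that preserves both preorders and satisfies $m(e,f)\phi\subseteq m'(e\phi,f\phi)$ for all objects $e,f$. The resulting category is denoted $\MC$.
\end{defn}

For an FC-semigroup $S$, put $\bC(S)=(\C(S),m)$, where $m(e,f)=\ol{ef}$. For an FC-morphism $\phi$, let $\bC(\phi)$ be the map $(e,a,f)\mapsto(e\phi,a\phi,f\phi)$.

\begin{thm}\label{thm:C}
$\bC$ is a functor $\FC\to\MC$. In $\bC(S)$ we have
\begin{equation}\label{eq:ab}
(e,a,f)\pr(g,b,h)=\ol{ab}.
\end{equation}
\end{thm}

\begin{proof}
Let $f,g\in U$, and choose a triple $(k,fg,l)$. By \eqref{eq:triple} we have $k\leqr f$ and $l\leql g$, so $m(f,g)$ fits $(f,g)$. The cell $(e,a,f)\pr(g,b,h)$ contains a composite with middle entry $(ak)(fg)(lb)=afgb=ab$, which proves \eqref{eq:ab}.

Axiom \ref{M1} now restates the definition of the preorders on $U$. Axiom \ref{M2} says that $gef=gf$ when $ge=g$, and that $efh=eh$ when $fh=h$. Axiom \ref{M3} is an instance of $(eb)f=e(bf)$. Finally, an FC-morphism sends triples to triples, and preserves the equations that define composition, the preorders and $m$.
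\end{proof}

\section{From mediated categories to FC-semigroups}\label{sect:S}

Throughout this section, $(\C,m)$ is a mediated category. We show that $\pr$ makes the set of cells into an FC-semigroup. We prove associativity first, and deduce from it that $a\pr b$ depends only on the cells of $a$ and $b$.

\begin{lemma}\label{lem:basic}
Let $a,b,u,v\in\C$ and $e,f\in v\C$.
\begin{enumerate}
\item\label{p1} If $a\circ b$ exists, then $a\pr b=[a\circ b]$.
\item\label{p2} $e\pr f=m(e,f)$.
\item\label{p3} If $u\circ a$ and $b\circ v$ exist, then $(u\circ a)\pr(b\circ v)=\brk u{a\pr b}v$.
\item\label{p4} $e\pr a=[a]$ if and only if $\bd(a)\leqr e$.
\item\label{p5} $a\leql b$ if and only if $\bd(a)\leql\bd(b)$ and $\bd(a)\pr b=[a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{p1} holds because $m(e,e)=[e]$. Parts \ref{p2} and \ref{p3} follow from parts \ref{b4} and \ref{b3} of Lemma \ref{lem:brk}.

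\ref{p4}. If $\bd(a)\leqr e$, then $a=\bd(a)\circ\bd(a)\circ a$ lies in $e\pr a$, by \ref{M1}. Conversely, if $a\in e\pr a$, then $a$ has a first factor that is $\leqr$-below $e$, and so $\bd(a)\leqr e$.

\ref{p5}. If $a\leql b$, then $\bd(a)\leql\bd(b)$, and $a=\bd(a)\circ\bd(a)\circ a$ lies in $\bd(a)\pr b$, by \ref{M1}. For the converse, choose $a'\leql b$ with $\bd(a')=\bd(a)$. Then $[a']=\bd(a)\pr b=[a]$, so $a$ equals $a'$ followed by an $\gL$-link. Hence $a\leql a'\leql b$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $x,c\in\C$ and $e\in v\C$, with $\br(x)\leql e$. If $v\in m(e,\bd(c))$ and $c'\leql c$ are such that $v\circ c'$ exists, then $x\pr c=x\pr(v\circ c')$.
\end{lemma}

\begin{proof}
Put $g=\br(x)$. By \ref{M2} we have $m(g,\bd(c))=g\pr v$, and this cell fits $(x,c')$ by Lemma~\ref{lem:brk}\ref{b3}. Lemmas \ref{lem:brk}\ref{b2} and \ref{lem:basic}\ref{p3} then give
\[
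x\pr c=\brk x{g\pr v}c=\brk x{g\pr v}{c'}=(x\circ g)\pr(v\circ c')=x\pr(v\circ c').\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:assoc}
Let $a,b,c\in\C$. If $x\in a\pr b$ and $y\in b\pr c$, then $x\pr c=a\pr y$.
\end{lemma}

\begin{proof}
Write $x=a'\circ u\circ b_1$ and $y=b_2\circ v\circ c'$, where
\[
a'\leqr a,\quad u\in m(\br(a),\bd(b)),\quad b_1\leql b,\qquad b_2\leqr b,\quad v\in m(\br(b),\bd(c)),\quad c'\leql c.
\]
We have $\br(x)=\br(b_1)\leql\br(b)$ and $\bd(v)=\br(b_2)$. So Lemmas \ref{lem:shift} and \ref{lem:basic}\ref{p3} give
\[
x\pr c=(a'\circ u\circ b_1)\pr(\br(b_2)\circ v\circ c')=\brk{a'\circ u}{b_1\pr\br(b_2)}{v\circ c'}.
\]
Dually,
\[
a\pr y=(a'\circ u\circ\bd(b_1))\pr(b_2\circ v\circ c')=\brk{a'\circ u}{\bd(b_1)\pr b_2}{v\circ c'}.
\]
The two middle cells are equal by \ref{M3}.
\end{proof}

\begin{defn}
Let $\bS(\C,m)$ be the set of cells of $\C$, with product $[a][b]=a\pr b$ and distinguished subset $U=\{[e]:e\in v\C\}$. For a mediated functor $\phi$, let $\bS(\phi)$ be the map $[a]\mapsto[a\phi]$.
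\end{defn}

\begin{thm}\label{thm:S}
$\bS$ is a well-defined functor $\MC\to\FC$. In $\bS(\C,m)$ we have
\begin{equation}\label{eq:tilde}
[a]\tR[b]\ \Leftrightarrow\ \bd(a)\gR\bd(b)\qquad\text{and}\qquad[a]\tL[b]\ \Leftrightarrow\ \br(a)\gL\br(b).
\end{equation}
\end{thm}

\begin{proof}
Let $b,c\in\C$, and fix $y\in b\pr c$. For every $x\in[b]=\bd(b)\pr b$, Lemma \ref{lem:assoc} gives $x\pr c=\bd(b)\pr y$. So $x\pr c$ is the same for all $x\in[b]$. Together with the dual fact, this shows that the product of cells is well defined. Lemma \ref{lem:assoc} now says that it is associative. The elements of $U$ are idempotents by Lemma \ref{lem:basic}\ref{p1}.

By Lemma \ref{lem:basic}\ref{p4}, the left identities of $[a]$ in $U$ are the cells $[e]$ with $\bd(a)\leqr e$. This and its dual give \eqref{eq:tilde}. In particular $[\bd(a)]\tR[a]\tL[\br(a)]$, so the semigroup is semiabundant.

Next suppose $[b]\tR[c]$, and let $a\in\C$. Replacing $c$ by another member of its cell, we may assume that $\bd(b)=\bd(c)$. Choose $z\in m(\br(a),\bd(b))$, and $a'\leqr a$ with $\br(a')=\bd(z)$. The cells $a\pr b$ and $a\pr c$ contain composites $a'\circ z\circ b'$ and $a'\circ z\circ c'$, which have the same domain. Hence $[a][b]\tR[a][c]$. The other congruence condition is dual.

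Finally, a mediated functor $\phi$ sends links to links of the same kind, and hence cells into cells. By \eqref{eq:pr}, it maps $a\pr b$ into $a\phi\pr b\phi$. So $\bS(\phi)$ is a homomorphism. It preserves the distinguished idempotents, and it preserves $\tR$ and $\tL$ by \eqref{eq:tilde}.
\end{proof}

\section{The category equivalence}\label{sect:equiv}

We prove the main result in Section \ref{subsect:main}, and compare it with the theorem of \cite{EFMS} in Section \ref{subsect:DRC}. Section \ref{subsect:sharp} concerns its limits.

\subsection{The main theorem}\label{subsect:main}

\begin{thm}\label{thm:main}
The functors $\bC$ and $\bS$ form an equivalence between the category $\FC$ of FC-semigroups and the category $\MC$ of mediated categories.
\end{thm}

\begin{proof}
Let $S$ be an FC-semigroup. By Proposition \ref{prop:CS} and \eqref{eq:ab}, the map $a\mapsto\ol a$ is a semigroup isomorphism $S\to\bS(\bC(S))$. It matches the distinguished idempotents, so it is an isomorphism in $\FC$.

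Now let $(\C,m)$ be a mediated category, put $S=\bS(\C,m)$, and define
\[
\eta:\C\to\C(S):a\mapsto\big([\bd(a)],[a],[\br(a)]\big).
\]
By \eqref{eq:tilde}, the triples of $S$ with middle entry $[a]$ are the $([e],[a],[f])$ with $e\gR\bd(a)$ and $f\gL\br(a)$. The cell $[a]$ contains exactly one morphism $e\to f$ for each such $e$ and $f$, and distinct objects have distinct cells. So $\eta$ is bijective, on morphisms and on objects. It is a functor by Lemma \ref{lem:basic}\ref{p1}.

By the dual of Lemma \ref{lem:basic}\ref{p4}, objects satisfy $e\leql f$ in $\C$ precisely when $[e]\leql[f]$ in $S$. Lemma \ref{lem:basic}\ref{p5} then shows that $a\leql b\Leftrightarrow a\eta\leql b\eta$, and dually for $\leqr$. By Lemma \ref{lem:basic}\ref{p2}, $\eta$ maps $m(e,f)$ onto the set of triples with middle entry $[e][f]$. Thus $\eta$ is an isomorphism $(\C,m)\to\bC(S)$ in $\MC$.

Both families of isomorphisms are natural, directly from the definitions of $\bC(\phi)$ and $\bS(\phi)$.
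\end{proof}

\subsection{DRC-semigroups}\label{subsect:DRC}

Call a bipreordered or mediated category \emph{reduced} if its two preorders agree on objects, and write $\leq$ for their common restriction. In this case $\gL$ and $\gR$ coincide, so both are trivial. Cells are then singletons, and we identify $[a]$ with $a$. By \ref{O4} both preorders are partial orders. By Lemma \ref{lem:unique}, for $p\leq\bd(a)$ there is a unique morphism ${}_p\corest a\leql a$ with domain $p$, and dually. So the reduced bipreordered categories are exactly the \emph{biordered categories} of \cite{EFMS}.

\begin{thm}\label{thm:DRC}
The category of DRC-semigroups is isomorphic to the category of reduced mediated categories.
\end{thm}

\begin{proof}
Both $\bC$ and $\bS$ match the preorders on distinguished idempotents with those on objects, so they preserve the property of being reduced. Identify each triple $(D(a),a,R(a))$, and each singleton cell $[a]$, with $a$. The natural isomorphisms in Theorem \ref{thm:main} then become identity maps.
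\end{proof}

In the remainder of this subsection we use the terminology of \cite[Section 5]{EFMS}. A \emph{weak chained projection category} $(P,\C,\varepsilon)$ is a biordered category whose objects form a projection algebra $(P,\theta,\delta)$, subject to a compatibility axiom \textsf{(C1)}, together with an evaluation functor $\varepsilon$. It is a \emph{chained projection category} if it satisfies axiom \textsf{(C2)}, which equates the two sides $\lambda(p,b,s)$ and $\rho(p,b,s)$ of a hexagon, for all $b\in\C$ and all $p,s\in P$.

\begin{cor}\label{cor:C2}
A weak chained projection category satisfies \textup{\textsf{(C2)}} as soon as $\lambda(p,b,s)=\rho(p,b,s)$ holds in the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $b$ is an object, and $p\leq b$ or $s\leq b$;
\item $p\leq\bd(b)$ and $s\leq\br(b)$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $m(p,q)=\varepsilon[q\delta_p,p\theta_q]$. Then \eqref{eq:pr} is the product of \cite[Definition 6.1]{EFMS}. The calculation in the proof of \cite[Lemma 6.3]{EFMS}, which does not use \textsf{(C2)}, gives
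\[
\lambda(p,b,s)=(p\pr b)\pr s\qquad\text{and}\qquad\rho(p,b,s)=p\pr(b\pr s).
\]
If $p\leq q$, then $m(p,q)=m(q,p)=\varepsilon[p,p]=p$, so \ref{M1} holds. Lemma \ref{lem:basic} used neither \ref{M2} nor~\ref{M3}. By its parts \ref{p2} and \ref{p5}, case (a) is \ref{M2} and case (b) is \ref{M3}. Hence $\pr$ is associative by Lemma \ref{lem:assoc}, and \textsf{(C2)} follows.
\end{proof}

\begin{rem}
This proof turns a chained projection category into a reduced mediated category. The original structure is recovered from $p\theta_q=\br(m(p,q))$, $q\delta_p=\bd(m(p,q))$, and $\varepsilon[p,q]=m(p,q)$ for each chain $[p,q]$. These formulae also show that the two kinds of morphism agree. Every reduced mediated category arises in this way, since it comes from a DRC-semigroup, and a DRC-semigroup has a chained projection category \cite[Theorem 5.20]{EFMS}. Thus \cite[Theorem 7.1]{EFMS} is the reduced case of Theorem \ref{thm:main}.
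\end{rem}

\subsection{The congruence conditions}\label{subsect:sharp}

It is natural to ask whether Theorem \ref{thm:main} extends to all semiabundant pairs. We first show that triples can be composed and restricted only in an FC-semigroup.

\begin{prop}\label{prop:sharp}
A semiabundant pair $(S,U)$ satisfies the congruence conditions if and only if both of the following hold.
\begin{enumerate}
\item If $(e,a,f)$ and $(f,b,g)$ are triples, then so is $(e,ab,g)$.
\item If $(e,a,f)$ is a triple, and $g,h\in U$ satisfy $g\leql e$ and $h\leqr f$, then $ga\tR g$ and $ah\tL h$.
\end{enumerate}
\end{prop}

\begin{proof}
Necessity was shown in the proof of Proposition \ref{prop:CS}. Conversely, let $a,b,c\in S$ with $b\tR c$. Choose $f,g\in U$ with $f\tL a$ and $g\tR b$, and choose a triple $(k,fg,l)$. Then $k\leqr f$ and $l\leql g$, so (ii) gives $ak\tL k$ and $lb\tR l$. Using (i) twice, we obtain $ab=(ak)(fg)(lb)\tR ak$. The same choices give $ac\tR ak$, and so $ab\tR ac$. The other condition is dual.
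\end{proof}

One might still hope to represent all DR-semigroups by relaxing the axioms on restrictions, or by retaining the full action of the projections as in \cite{Stokes2023}. Stokes \cite{Stokes2025} expressed doubt about the prospects for an ESN-type theorem even when the restricted product forms a category. The next result rules out any theorem based on these data.

\begin{thm}\label{thm:counter}
There exist two non-isomorphic DR-semigroups on the same set, with the same operations $D$ and $R$, whose products $xy$ agree whenever $R(x)=D(y)$, and whenever $x$ or $y$ is a projection. In both, the projections commute, and the products with $R(x)=D(y)$ form a category.
\end{thm}

\begin{proof}
Consider the set $\{0,u,v,c\}\cup\{e_n,a_n,b_n:n\geq0\}$. For $z\in\{0,c\}$, define $S_z$ by
\begin{gather*}
uu=u,\qquad vv=v,\qquad ua_n=a_n,\qquad b_nv=b_n,\qquad uc=cv=c,\qquad a_kb_n=z,\\
e_ke_n=e_{\max(k,n)},\qquad a_ne_k=a_{\max(n,\lceil k/2\rceil)},\qquad e_kb_n=b_{\max(n,\lfloor k/2\rfloor)},
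\end{gather*}
with all other products equal to $0$.

To check associativity, give $u,e_n,v,a_n,b_n,c$ the types $(1,1)$, $(2,2)$, $(3,3)$, $(1,2)$, $(2,3)$, $(1,3)$, respectively. A non-zero product has factors of types $(i,j)$ and $(j,k)$, and has type $(i,k)$. So a product of three elements is $0$ under both bracketings unless consecutive types match. Suppose they do match. If the first factor is $u$, or the last is $v$, then that factor acts as an identity. Otherwise the factors follow one of the patterns $eee$, $aee$, $eeb$ or $aeb$. The first three are associative because $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$ are monotone in $k$. The last gives $z$ under both bracketings.

The set $U=\{0,u,v\}\cup\{e_n:n\geq0\}$ is a semilattice, and makes $S_z$ a DR-semigroup, with
\[
D(a_n)=D(c)=u,\qquad R(a_n)=e_{2n},\qquad D(b_n)=e_{2n+1},\qquad R(b_n)=R(c)=v.
\]
Thus $R(x)=D(y)$ forces $x$ or $y$ to be a projection, and the restricted products form a category in which every composite involves an identity. The two multiplications differ only at the products $a_kb_n$. Finally, the product of any two non-idempotents is zero in $S_0$, but not in $S_c$.
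\end{proof}

\begin{rem}
An infinite descending chain of projections is unavoidable in such an example. In a DR-semigroup, the replacements $(x,y)\mapsto(xD(y),y)$ and $(x,y)\mapsto(x,R(x)y)$ preserve the product $xy$. Applying them alternately produces a descending sequence of projections, and we have $R(x)=D(y)$ as soon as two consecutive terms agree. So under the descending chain condition the data in Theorem \ref{thm:counter} do determine the product. We do not axiomatise the partial algebras that arise in this way.
\end{rem}

\section{\texorpdfstring{$*$}{*}-regular semigroups}\label{sect:star}

A semigroup with involution is \emph{$*$-regular} \cite{Drazin} if each element $a$ has a \emph{Moore--Penrose inverse} $a^\dagger$, meaning a (necessarily unique) solution of
\begin{equation}\label{eq:MP}
axa=a,\qquad xax=x,\qquad(ax)^*=ax,\qquad(xa)^*=xa.
\end{equation}
Such a semigroup is a DRC-semigroup with $D(a)=aa^\dagger$ and $R(a)=a^\dagger a$ \cite[Proposition 4.2]{Jones2021}. Its projections are fixed by the involution, and
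\[
D(a^*)=D(a^\dagger)=R(a),\qquad R(a^*)=R(a^\dagger)=D(a).
\]
A \emph{$*$-morphism} is a homomorphism preserving ${}^*$; it also preserves ${}^\dagger$, $D$ and $R$. These facts can be found in \cite[Section 9]{EFMS}. We solve Problems 9.8 and 9.14 of that paper in Sections \ref{subsect:G} and \ref{subsect:PA}, respectively.

\subsection{Mediated \texorpdfstring{$*$}{*}-groupoids}\label{subsect:G}

By an \emph{ordered groupoid} we mean a groupoid with a left preorder $\leq$ that is a partial order. This is the classical notion, as inversion is automatically order-preserving. Indeed, if $a\leq b$ and $c={}_{\br(a)}\corest b^{-1}$, then $a\circ c\leq\bd(b)$, which forces $a\circ c=\bd(a)$ and $c=a^{-1}$.

An \emph{involution} of a category is a contravariant endofunctor $a\mapsto a^*$ that fixes every object and satisfies $a^{**}=a$. On an ordered groupoid it need not be inversion, and need not preserve the order.

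\begin{defn}
A \emph{mediated $*$-groupoid} is an ordered groupoid $\G$ with an involution, and a map $m:v\G\times v\G\to\G$ such that $\br(m(p,q))\leq q$ and $m(p,q)^*=m(q,p)$. Writing
\[
p\cdot a=m(p,\bd(a))\circ{}_t\corest a,\qquad\text{where }t=\br(m(p,\bd(a))),
\]
we require the following, for all objects $p,q,s$ and morphisms $b$.
\begin{enumerate}[label=\textsf{(G\arabic*)}]
\item\label{G1} If $p\leq q$, then $m(p,q)=p$.
\item\label{G2} If $s\leq p$, then $s\cdot m(p,q)=m(s,q)$.
\item\label{G3} If $p\leq\bd(b)$ and $s\leq\br(b)$, then $\big(s\cdot({}_p\corest b)^*\big)^*=p\cdot\big({}_s\corest(b^*)\big)^*$.
\end{enumerate}
A morphism of mediated $*$-groupoids is a functor preserving $\leq$, ${}^*$ and $m$.
\end{defn}

\begin{thm}\label{thm:star}
The category of $*$-regular semigroups, with $*$-morphisms, is isomorphic to the category of mediated $*$-groupoids.
\end{thm}

\begin{proof}
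Consider data $(\G,\leq,{}^*,m)$ as in the definition, without yet assuming \ref{G1}--\ref{G3}. Put
\begin{equation}\label{eq:orders}
a\leql b\ \Leftrightarrow\ a\leq b\qquad\text{and}\qquad a\leqr b\ \Leftrightarrow\ a^*\leq b^*.
\end{equation}
This makes $\G$ a reduced bipreordered category, and $m(p,q)$ fits $(p,q)$. Applying the involution to \eqref{eq:pr} gives
\begin{equation}\label{eq:anti}
(a\pr b)^*=b^*\pr a^*.
\end{equation}
For an object $p$ we have $p\pr a=p\cdot a$, and hence $a\pr p=(p\cdot a^*)^*$. So \ref{G1} and \ref{G2} are the first halves of \ref{M1} and \ref{M2}, and are equivalent to the second halves by \eqref{eq:anti}. Also, \ref{G3} is \ref{M3}. Thus the data form a mediated $*$-groupoid precisely when $m$ is a mediator.

Now let $S$ be $*$-regular. Then $\C(S)$ is a groupoid, with $a^{-1}=a^\dagger$. The involution of $S$ is an involution of $\C(S)$ that exchanges the two orders, and $m(p,q)^*=(pq)^*=m(q,p)$. So $S$ yields a mediated $*$-groupoid.

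Conversely, a mediated $*$-groupoid $\G$ yields a DRC-semigroup $(\G,\pr,\bd,\br)$, on which ${}^*$ is an involution by \eqref{eq:anti}. The elements $a\pr a^{-1}=\bd(a)$ and $a^{-1}\pr a=\br(a)$ are fixed by ${}^*$, so $a^{-1}$ solves~\eqref{eq:MP}. The semigroup is therefore $*$-regular, and its induced operations $D$ and $R$ are $\bd$ and $\br$.

By Theorem \ref{thm:DRC}, these constructions are mutually inverse. The $*$-morphisms are the DRC-morphisms that preserve ${}^*$, and so they correspond to the mediated functors that preserve ${}^*$. By~\eqref{eq:orders}, these are the morphisms of mediated $*$-groupoids.
\end{proof}

\subsection{Projection algebras of \texorpdfstring{$*$}{*}-regular semigroups}\label{subsect:PA}

The projection algebra $\bP(S)$ of a DRC-semigroup is its set of projections, with the operations $q\theta_p=R(qp)$ and $q\delta_p=D(pq)$. If $S$ is $*$-regular, then $\theta_p=\delta_p$. Under this assumption, Jones' axioms \cite{Jones2021}, in the form of \cite[Definition 4.1]{EFMS}, become the following.

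\begin{defn}
A \emph{symmetric projection algebra} is a set $P$ with maps $\theta_p:P\to P$ ($p\in P$) such that, for all $p,q\in P$:
\begin{enumerate}[label=\textsf{(P\arabic*)}]
\item\label{P1} $p\theta_p=p$,
\item\label{P2} $p\theta_{q\theta_p}=q\theta_p$,
\item\label{P3} $\theta_q\theta_{q\theta_p}=\theta_q\theta_p$,
\item\label{P4} $\theta_p\theta_p=\theta_p$,
\item\label{P5} $\theta_{p\theta_q}\theta_p=\theta_q\theta_p$.
\end{enumerate}
We write $p\leq q$ if $p=p\theta_q$, and put $p^\da=\{t\in P:t\leq p\}$. We write $p\F q$ if $p=q\theta_p$ and $q=p\theta_q$; this relation is symmetric. We call $P$ \emph{regular} if it also satisfies:
\begin{enumerate}[label=\textsf{(Reg)}]
\item\label{Reg} If $p\F q$, then $\theta_q$ restricts to a bijection $p^\da\to q^\da$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:PA}
A projection algebra is isomorphic to that of a $*$-regular semigroup if and only if it is symmetric and regular.
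\end{thm}

The proof uses the following properties of a symmetric projection algebra. They are taken from \cite[Lemmas 4.7, 4.11 and 4.13, Proposition 4.10, and Corollaries 4.14 and 4.16]{EFMS}.
\begin{enumerate}[label=\textsf{(F\arabic*)}]
\item\label{F1} The relation $\leq$ is a partial order, the image of $\theta_p$ is $p^\da$, and $p\mapsto\theta_p$ is injective. If $p\leq q$, then $\theta_p\theta_q=\theta_q\theta_p=\theta_p$.
\item\label{F2} If $p'=q\theta_p$ and $q'=p\theta_q$, then $p'\F q'$, $\theta_p\theta_q=\theta_{p'}\theta_{q'}$ and $\theta_q\theta_p=\theta_{q'}\theta_{p'}$.
\item\label{F3} If $p\F q$ and $t\leq p$, then $t\F t\theta_q$.
\end{enumerate}

Fix a regular symmetric projection algebra $P$. As in the Munn-type representations of \cite{Jones2021,EFMS}, we work in the semigroup $\T_P\times\T_P^{\mathrm{op}}$ of pairs of self-maps of $P$, with product
\[
(\alpha,\beta)(\alpha',\beta')=(\alpha\alpha',\beta'\beta).
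\]
It has the involution $(\alpha,\beta)^*=(\beta,\alpha)$, which fixes each of the idempotents $\wh p=(\theta_p,\theta_p)$. Axioms~\ref{P3} and \ref{P5} give
\begin{equation}\label{eq:hat}
\wh t\;\wh p=\wh t\;\wh{t\theta_p}\qquad\text{for all $t,p\in P$.}
\end{equation}
Let $A_P$ be the set of pairs $a=(\alpha,\beta)$ such that
\begin{equation}\label{eq:A}
\wh t\,a=\wh t\,a\,\wh{t\alpha}\qquad\text{and}\qquad a\,\wh t=\wh{t\beta}\,a\,\wh t\qquad\text{for all $t\in P$.}
\end{equation}
The second condition for $a$ is equivalent to the first for $a^*$, so $A_P$ is closed under ${}^*$. It contains each $\wh p$, by \eqref{eq:hat}. It is also closed under products. Indeed, if $a=(\alpha,\beta)$ and $b=(\alpha',\beta')$ lie in $A_P$, then
\[
\wh t\,ab=\wh t\,a\,\wh{t\alpha}\,b=\wh t\,a\,\wh{t\alpha}\,b\,\wh{t\alpha\alpha'}=\wh t\,ab\,\wh{t\alpha\alpha'},
\]
and the same calculation applies to $b^*a^*$.

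\begin{defn}
An element $a\in A_P$ is an \emph{arrow} $p\to q$ if there exists $a'\in A_P$ with
\[
\wh p\,a=a=a\,\wh q,\qquad\wh q\,a'=a'=a'\,\wh p,\qquad aa'=\wh p,\qquad a'a=\wh q.
\]
We write $N_P$ for the set of all arrows.
\end{defn}

If $a$ is an arrow $p\to q$, then $a'$ and $a^*$ are arrows $q\to p$. The product of arrows $p\to q$ and $q\to r$ is an arrow $p\to r$. To handle arbitrary products we need two lemmas.

\begin{lemma}\label{lem:restrict}
Let $a=(\alpha,\beta)$ be an arrow $p\to q$. If $t\leq p$, then $\wh t\,a$ is an arrow $t\to t\alpha$. If $s\leq q$, then $a\,\wh s$ is an arrow $s\beta\to s$.
\end{lemma}

\begin{proof}
Write $a'=(\alpha',\beta')$ and $u=t\alpha$. From $\alpha=\alpha\theta_q$ and $\alpha\alpha'=\theta_p$ we obtain $u\leq q$ and $u\alpha'=t$. So \eqref{eq:A} gives $\wh t\,a=\wh t\,a\,\wh u$ and $\wh u\,a'=\wh u\,a'\,\wh t$. Using \ref{F1}, it follows that
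\[
(\wh t\,a)(\wh u\,a')=\wh t\,aa'=\wh t\,\wh p=\wh t\qquad\text{and}\qquad(\wh u\,a')(\wh t\,a)=\wh u\,a'a=\wh u\,\wh q=\wh u.
\]
This proves the first claim. For the second, apply the first to $a^*$.
\end{proof}

The next lemma is where \ref{Reg} is used.

\begin{lemma}\label{lem:key}
If $p\F q$, then $\wh p\,\wh q$ is an arrow $p\to q$.
\end{lemma}

\begin{proof}
Let $\sigma:q^\da\to p^\da$ be the inverse of $\theta_q|_{p^\da}$, and let $\tau:p^\da\to q^\da$ be the inverse of $\theta_p|_{q^\da}$. Put $\alpha=\theta_q\sigma$, $\beta=\theta_p\tau$ and $b=(\alpha,\beta)$. By construction,
\begin{align*}
\theta_q\alpha=\alpha&=\alpha\theta_p,&\theta_p\alpha&=\theta_p,&\alpha\theta_q&=\theta_q,\\
\theta_p\beta=\beta&=\beta\theta_q,&\theta_q\beta&=\theta_q,&\beta\theta_p&=\theta_p.
\end{align*}
These say that $\wh q\,b=b=b\,\wh p$, $\wh p\,b=\wh p$ and $b\,\wh q=\wh q$. Hence $(\wh p\,\wh q)b=\wh p$ and $b(\wh p\,\wh q)=\wh q$, and it remains to show that $b\in A_P$.

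Exchanging $p$ and $q$ replaces $b$ by $b^*$, so we need only check the first condition in \eqref{eq:A}. Let $t\in P$, and put $v=t\theta_q$ and $u=v\sigma=t\alpha$. By \eqref{eq:hat} we have $\wh t\,b=\wh t\,\wh q\,b=\wh t\,\wh v\,b$. It is therefore enough to show that $\wh v\,b=\wh v\,b\,\wh u$, that is,
\begin{equation}\label{eq:goal}
\theta_v\alpha=\theta_v\alpha\theta_u\qquad\text{and}\qquad\beta\theta_v=\theta_u\beta\theta_v.
\end{equation}
Since $u\leq p$ and $u\theta_q=v$, we have $u\F v$ by \ref{F3}. Moreover, \ref{P3} and \ref{P5} give $\theta_u\theta_v=\theta_u\theta_q$ and $\theta_v\theta_u=\theta_q\theta_u$.

Let $y\leq v$. By the surjectivity in \ref{Reg}, we have $y=x\theta_v$ for some $x\leq u$. Then $y=x\theta_u\theta_v=x\theta_u\theta_q=x\theta_q$, and so $y\alpha=x\leq u$. This proves the first equation in \eqref{eq:goal}.

For the second, we calculate
\[
\beta\theta_v\theta_u=\beta\theta_q\theta_u=\beta\theta_u=\beta\theta_p\theta_u=\theta_p\theta_u=\theta_u.
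\]
Consequently $(\beta\theta_v)\theta_u=\theta_u=(\theta_u\beta\theta_v)\theta_u$. Both bracketed maps take their values in $v^\da$, on which $\theta_u$ is injective by \ref{Reg}. So they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PA}]
Suppose first that $P$ is symmetric and regular. Let $a:e\to p$ and $b:q\to f$ be arrows, and let $p'\leq p$ and $q'\leq q$ be as in \ref{F2}. Then
\[
ab=a\,\wh p\,\wh q\,b=(a\,\wh{p'})(\wh{p'}\,\wh{q'})(\wh{q'}\,b).
\]
By Lemmas \ref{lem:restrict} and \ref{lem:key}, this is a product of three consecutive arrows, and hence is an arrow. So $N_P$ is a semigroup with involution.

For an arrow $a:p\to q$, the element $a'\in N_P$ solves \eqref{eq:MP}. Thus $N_P$ is $*$-regular, with $D(a)=\wh p$ and $R(a)=\wh q$. Each $\wh p$ is an arrow $p\to p$, so by \ref{F1} the map $p\mapsto\wh p$ is a bijection $P\to\bP(N_P)$. It is an isomorphism, because \ref{F2} and Lemma \ref{lem:key} give
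\[
R(\wh p\,\wh q)=R(\wh{p'}\,\wh{q'})=\wh{q'}=\wh{p\theta_q}.
\]

Conversely, let $S$ be $*$-regular. We have noted that $P=\bP(S)$ is symmetric. For $a\in S$ define $\Theta_a:P\to P$ by $t\Theta_a=R(ta)$. Then $\Theta_p=\theta_p$ for $p\in P$, and $\Theta_{ab}=\Theta_a\Theta_b$ by \eqref{eq:cong}. Suppose $p\F q$, and put $a=pq$, so that $aa^\dagger=D(pq)=p$ and $a^\dagger a=R(pq)=q$. Then
\[
\Theta_a=\theta_p\theta_q,\qquad\Theta_{a^\dagger}=\Theta_{a^\dagger}\theta_p,\qquad\Theta_a\Theta_{a^\dagger}=\theta_p,\qquad\Theta_{a^\dagger}\Theta_a=\theta_q.
\]
So $\Theta_{a^\dagger}$ restricts to a map $q^\da\to p^\da$ that is inverse to $\theta_q|_{p^\da}$.
\end{proof}

The semigroup $N_P$ plays the role of a Munn semigroup. Following \cite{Jones2021}, call a DRC-semigroup \emph{fundamental} if equality is the only congruence that respects $D$ and $R$ and separates projections.

\begin{cor}
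Let $P$ be a regular symmetric projection algebra. Then $N_P$ is fundamental, and every fundamental $*$-regular semigroup $S$ with $\bP(S)=P$ embeds in $N_P$ by a $*$-morphism extending $p\mapsto\wh p$.
\end{cor}

\begin{proof}
Let $a=(\alpha,\beta)$ be an arrow $p\to q$, and let $t\in P$. By \eqref{eq:cong} and Lemma \ref{lem:restrict},
\[
R(\wh t\,a)=R(\wh t\,\wh p\,a)=R(\wh{t\theta_p}\,a)=\wh{t\theta_p\alpha}=\wh{t\alpha}.
\]
Dually, $D(a\,\wh t)=\wh{t\beta}$. These projections determine $a$, so $N_P$ is fundamental.

The map $a\mapsto(\Theta_a,\Theta_{a^*})$ is a $*$-morphism $S\to\T_P\times\T_P^{\mathrm{op}}$ sending $p$ to $\wh p$. Its image lies in $A_P$, since $ta=taR(ta)$ for all $a\in S$ and $t\in P$. The image of $a$ is an arrow $D(a)\to R(a)$, as witnessed by the image of $a^\dagger$. We thus have a $*$-morphism $S\to N_P$. Its kernel respects $D$ and $R$ and separates projections, so it is trivial.
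\end{proof}

The projection algebras of DRC-semigroups \cite{Jones2021} and of regular $*$-semigroups \cite{Imaoka} are defined by identities. We finish by showing that \ref{Reg} cannot be replaced by identities, or by any universal sentences. Here we view $(p,q)\mapsto p\theta_q$ as a binary operation.

\begin{prop}\label{prop:notvariety}
The class of projection algebras of $*$-regular semigroups is closed under neither subalgebras nor homomorphic images. Neither injectivity nor surjectivity can be omitted from~\ref{Reg}.
\end{prop}

\begin{proof}
Given maps $f:X\to Y$ and $g:Y\to X$, put $Z=X\sqcup Y$ and $P=\{p,q\}\sqcup Z$. For $z\in Z$, let $\theta_z$ be the constant map with value $z$. Let $\theta_p$ send $p$ and $q$ to $p$, fix $X$, and act on $Y$ as $g$. Let $\theta_q$ send $p$ and $q$ to $q$, fix $Y$, and act on $X$ as $f$.

Axioms \ref{P1} and \ref{P4} are clear. If $s,t\in\{p,q\}$, then $s\theta_t=t$, and the other axioms hold for this pair. If $s$ or $t$ lies in $Z$, then so does $s\theta_t$, which gives \ref{P2}. In this case the maps $\theta_s\theta_t$, $\theta_s\theta_{s\theta_t}$ and $\theta_{t\theta_s}\theta_t$ are all constant with value $s\theta_t$, which gives \ref{P3} and \ref{P5}. So $P$ is a symmetric projection algebra.

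Two elements are $\F$-related precisely when both lie in $Z$ or both lie in $\{p,q\}$. Also $z^\da=\{z\}$ for $z\in Z$, while $p^\da=\{p\}\cup X$ and $q^\da=\{q\}\cup Y$. Hence all the maps in \ref{Reg} are injective precisely when $f$ and $g$ are, and likewise for surjectivity.

Now let $X$ and $Y$ be copies of $\mathbb Z$, with $nf=n$ and $ng=n+1$. Then $P$ is regular. Deleting the negative integers from both copies leaves a subalgebra in which $f$ and $g$ are injective, but $g$ is not surjective. Collapsing the non-negative integers of each copy to a point gives a quotient in which $f$ and $g$ are surjective, but $g$ is not injective.
\end{proof}

\end{document}
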